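\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\triangle}

\begin{document}

\title{Critical droplets and crossover times for hard-core dynamics\\ on hypercubes and higher-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hard-core dynamics on a bipartite graph whose two halves have activities $\lambda$ and $\lambda^{1+\alpha}$. For large $\lambda$, the packing of the weaker half is metastable, and the system leaves it by forming a critical droplet of the other packing. Den Hollander, Nardi and Taati identified this droplet on the two-dimensional torus, and asked for the critical size and the critical gate on the hypercube.

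We answer both questions. The critical droplet on the hypercube is unique up to symmetry and is encoded by the sequence $\lfloor(2+\alpha)j\rfloor$. In each dimension this yields the mean crossover time, with its exact prefactor, for all but finitely many $\alpha\in(0,1)$. We also compute the exponent of the mean crossover time on large tori of every dimension. On the three-dimensional torus we obtain the critical droplets and the prefactor for generic $\alpha<1/2$. The droplet is an octahedron with one face added or removed, carrying a triangle with a protuberance.
\end{abstract}

\section{Introduction}

Section~\ref{s:back} describes the problem and earlier work. Section~\ref{s:form} defines the model and recalls its link with isoperimetry. Section~\ref{s:main} states our results.

\subsection{Motivation and background}\label{s:back}

\paragraph*{Hard-core dynamics}
In hard-core dynamics, particles appear and disappear on the vertices of a graph, and adjacent vertices are never occupied together. The process describes a lattice gas, and also a random-access network in which neighbouring transmitters block each other. On a bipartite graph at high activity there are two competing packings. The time needed to pass from one to the other is the lifetime of a metastable phase of the gas, or the time for which half of the network is starved.

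\paragraph*{Earlier work}
For the low-temperature Ising model, the critical droplet was found by Neves and Schonmann~\cite{NS} in two dimensions, and by Ben Arous and Cerf~\cite{BC} in three dimensions, using~\cite{AC}. The prefactors are due to Bovier and Manzo~\cite{BM}. See~\cite{Ne} for the energy barrier in higher dimensions, \cite{Jo} for the hypercube, and~\cite{BH} for the general theory. Hard-core dynamics with equal activities on planar grids is treated in~\cite{NZB,BJZ}.

The closest work to ours is that of den Hollander, Nardi and Taati~\cite{HNT}. They reduced the case of unequal activities to an isoperimetric problem, and solved that problem on the two-dimensional torus. On the hypercube they obtained the exponential limit law, but left open the critical size and the critical gate~\cite[Questions~8.5 and~8.6]{HNT}.

\paragraph*{Beyond the plane}
Two difficulties arise in higher dimensions. The energy of an optimal droplet oscillates on many scales as a function of its size, so its maximum has to be located among many local maxima. Moreover, the prefactor depends on all optimal droplets near the critical size, and on which of them can continue to grow. In three dimensions, some of them cannot.

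\subsection{Mathematical formulation of the problem}\label{s:form}

\paragraph*{The model}
Let $G$ be a finite connected bipartite graph with parts $U$ and $V$ of equal size, and fix $0<\alpha<1$. Each particle disappears at rate $1$. At an empty vertex with no occupied neighbour, a particle appears at rate $\lambda$ if the vertex is in $U$, and at rate $\lambda^{1+\alpha}$ if it is in $V$. Let $u$ and $v$ be the configurations that occupy exactly $U$ and exactly $V$. The \emph{crossover time} $T_v$ is the hitting time of $v$ from $u$. We study it as $\lambda\to\infty$, with $G$ and $\alpha$ fixed.

\paragraph*{The isoperimetric problem}
For finite $A\subseteq V$, let $N(A)$ be its set of neighbours, and put
\[
\Delta(A)=|N(A)|-|A|,\qquad H(A)=\Delta(A)-\alpha|A|.
\]
Let $\Delta(s)$ and $H(s)$ be the minima over sets of size $s$, and call the minimisers \emph{optimal}. The \emph{critical size} $s^*$ is the smallest positive maximiser of $H(s)$. Let $\tilde s$ be the first $s>s^*$ with $H(s)\le0$, and put
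\[
\Gamma=\Delta(s^*)-\alpha(s^*-1).
\]

\paragraph*{Notation}
A \emph{copy} of a set is its image under an automorphism of $G$ that preserves $V$. A \emph{progression} is a sequence of subsets of $V$ in which consecutive sets differ by one vertex. It is \emph{optimal} if all its sets are optimal. A \emph{crossing} is a progression from $\varnothing$ to a non-empty set with $H\le0$, along which $H\le H(s^*)$.

\paragraph*{Review of the general theory}
Our probabilistic input is the following.

\begin{theorem}[{\cite[Theorems~1.1--1.3]{HNT}}]\label{t:hnt}
Suppose that each singleton in $V$ begins a nested sequence of optimal sets of sizes $1,\dots,\tilde s$. Then $\EE_u[T_v]\asymp\lambda^\Gamma$, and $T_v/\EE_u[T_v]$ converges in law to a unit exponential.

Suppose further that $s^*$ is the only maximiser of $H$ on $\{0,\dots,\tilde s\}$, and that $\cA$ and $\cB$ are families of optimal sets of sizes $s^*-1$ and $s^*$ such that:
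\begin{enumerate}[label={\rm(\alph*)},nosep]
\item each $A\in\cA$ is joined to $\varnothing$ by an optimal progression with sizes at most $s^*-1$;
\item each $B\in\cB$ is joined to a set of size $\tilde s$ by an optimal progression with sizes at least $s^*$;
\item each crossing makes a step from $\cA$ to $\cB$.
\end{enumerate}
Then
\begin{equation}\label{e:sharp}
\EE_u[T_v]=\frac{\lambda^\Gamma}{K}\,[1+o(1)],\qquad
K=\sum_{A\in\cA,\ B\in\cB,\ A\subset B}|N(B)\setminus N(A)|.
\end{equation}
\end{theorem}

The sets in $\cB$ are the \emph{critical droplets}. The number $K$ counts the transitions that produce a configuration $A\cup(U\setminus N(B))$ by removing a particle from $U$. These transitions form the \emph{critical gate}. By the same theorem in~\cite{HNT}, with probability tending to $1$ the crossover uses exactly one of them, asymptotically uniformly chosen.

\subsection{Choices of the graph and main theorems}\label{s:main}

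\paragraph*{The hypercube}
The vertices of $\{0,1\}^n$ are words, and the \emph{weight} of a word is its number of ones.

\begin{theorem}[\textbf{Hypercube}]\label{t:cube}
Let $G=\{0,1\}^n$ with $n\ge4$. Put $c_j=\lfloor(2+\alpha)j\rfloor$, and let $J$ be the number of $j\ge1$ with $(2+\alpha)j<n-1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The critical size and its cost are given by
\[
s^*=\sum_{j=0}^{J}\binom{n-1}{j}-\sum_{j=1}^J\binom{c_j}{j},\qquad
s^*+\Delta(s^*)=\sum_{j=0}^{J+1}\binom{n-1}{j}-\sum_{j=1}^J\binom{c_j}{j+1}.
\]
\item We have $\Delta(s^*)=\Delta(s^*-1)+1$. For each of the sizes $s^*-1$ and $s^*$, all optimal sets are copies of one another.
\item Suppose that $(2+\alpha)j\notin\{1,\dots,n-1\}$ for all $j\ge1$. Then all optimal sets of size $s^*$ are critical droplets, and \eqref{e:sharp} holds with
\[
K=\frac{2^{\,n-1-\lfloor\alpha J\rfloor}\,n!}{\chi},\qquad
\chi=\begin{cases}6&\text{if }c_J=n-4,\\2&\text{otherwise.}\end{cases}
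\]
\end{enumerate}
\end{theorem}

To describe the droplet, let $w$ be the word with ones at the positions $n-c_1,\dots,n-c_J$, and let $V$ be the part containing $w$. The droplet consists of the words of $V$ of weight less than $J$, and the words of weight $J$ that are lexicographically at least $w$.

Part~(i) answers Question~8.5 of~\cite{HNT}. Question~8.6 asks whether hypotheses (H5) and (H6) of that paper hold on the hypercube. By part~(ii) and Harper's theorem they do, with the parameter $\kappa$ there equal to $0$. As explained in~\cite{HNT}, the result also covers Widom--Rowlinson dynamics on $\{0,1\}^{n-1}$.

\paragraph*{Tori}
Fix $d\ge2$. Put $b(q)=\binom{q+d-1}{d-1}$ for $q\ge0$ and $b(q)=0$ for $q<0$. For $k\ge0$, put
\[
q_k=2\lfloor k/2^d\rfloor-d+(\text{number of ones among the last $d$ binary digits of $k$}).
\]

\begin{theorem}[\textbf{Exponent in every dimension}]\label{t:tori}
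Let $G=\ZZ_M^d$, with $M$ even and large enough in terms of $d$ and $\alpha$. Then $T_v/\EE_u[T_v]$ converges in law to a unit exponential, and $\EE_u[T_v]\asymp\lambda^\Gamma$, where, with $t_j=\lfloor(j-1)/\alpha\rfloor$,
\begin{equation}\label{e:Gamma}
\Gamma=\max_{i\ge0}\sum_{k<i}\big[b(q_k+1)-(1+\alpha)b(q_k)\big]
+\sum_{j=1}^{d-1}\left[\binom{t_j+j-1}{j-1}-\alpha\binom{t_j+j-1}{j}\right].
\end{equation}
\end{theorem}

For $d=2$ this is the exponent found in~\cite{HNT}. Since $q_k=k/2^{d-1}+O(1)$, the formula gives $\Gamma\sim(2(d-1)/\alpha)^{d-1}/d!$ as $\alpha\downarrow0$.

\begin{theorem}[\textbf{Prefactor in three dimensions}]\label{t:three}
Let $0<\alpha<1/2$, $L=\lfloor2/\alpha\rfloor$ and $\ell=\lfloor1/\alpha\rfloor$. Suppose that $2/\alpha\notin\ZZ$ and $\alpha(L+1)^2\ne2L+3$. On $G=\ZZ_M^3$, with $M$ even and large enough, \eqref{e:sharp} holds with
\[
K=24\,\nu\,(\ell+1)\binom{L-\ell+2}{2}M^3,\qquad
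\nu=\begin{cases}3&\text{if }\alpha(L+1)^2<2L+3,\\1&\text{if }\alpha(L+1)^2>2L+3.\end{cases}
\]
\end{theorem}

The core of a critical droplet is an octahedron of radius $L$, with one face added if $\nu=3$ and one face removed if $\nu=1$. Exactly $\nu$ of its eight faces can carry a triangular layer of side $L+1$. The droplet has a triangle of side $\ell$ on one of these faces, with one further site attached to a side of the triangle. Precise definitions are in Section~\ref{s:cores}.

We do not compute the prefactor for the values of $\alpha$ excluded above, nor on tori with $d\ge4$.

\begin{example}[\textbf{Two explicit cases}]
On $\{0,1\}^6$ the mean crossover time is asymptotic to $\lambda^{13-7\alpha}/11520$ for $\alpha<1/2$, and to $\lambda^{11-3\alpha}/3840$ for $\alpha>1/2$. On $\ZZ_M^3$ it is asymptotic to $\lambda^{70-98\alpha}/(1296M^3)$ for $0.4<\alpha<0.44$, and to $\lambda^{59-73\alpha}/(432M^3)$ for $0.44<\alpha<0.5$.
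\end{example}

\paragraph*{Outline of remainder}
Section~\ref{s:iso} constructs nested optimal sets on the hypercube and on $\ZZ^d$. Section~\ref{s:cube} treats the hypercube. Section~\ref{s:lattice} treats the lattices and completes the proofs.

\section{Exploiting the isoperimetric structure}\label{s:iso}

Section~\ref{s:gen} contains two general lemmas. Section~\ref{s:order} introduces an order on the vertices, and Section~\ref{s:opt} shows that its initial segments are optimal.

\subsection{General reductions}\label{s:gen}

Since $N(A\cap B)\subseteq N(A)\cap N(B)$, the energy is submodular:
\begin{equation}\label{e:sub}
H(A\cup B)+H(A\cap B)\le H(A)+H(B).
\end{equation}
In the next lemma $G$ may also be $\ZZ^d$.

\begin{lemma}[\textbf{Transitive graphs}]\label{l:trans}
Suppose that the automorphisms preserving $V$ act transitively on $V$, and that $H(1)>0$. Let $s_0$ be the first positive integer with $H(s_0)\le0$, and suppose that there are optimal sets $S_1\subset\dots\subset S_{s_0}$ with $|S_k|=k$. Then $s^*<s_0=\tilde s$, and the first hypothesis of Theorem~\ref{t:hnt} holds.
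\end{lemma}

\begin{proof}
Let $B\ne V$ be finite with $H(B)\le0$. Apply an automorphism to the sets $S_k$ so that $S_1\not\subseteq B$. Then $|B\cap S_k|<s_0$, so $H(B\cap S_k)\ge0$, and \eqref{e:sub} gives $H(B\cup S_k)\le H(k)$. In particular, $B\cup S_{s_0}$ is a larger set with $H\le0$. Iterating from $B=\varnothing$, we pass through every size with energy at most $\max_{k<s_0}H(k)$. Hence $s^*<s_0$, and the other claims follow.
\end{proof}

\begin{lemma}[\textbf{Last passage}]\label{l:last}
In the setting of Lemma~\ref{l:trans}, suppose that $\Delta(s^*)=\Delta(s^*-1)+1$. Then every crossing has a last set of size $s^*-1$. This set and its successor are optimal, and all later sets have size at least $s^*$.
\end{lemma}

\begin{proof}
The final set of a crossing has size at least $s_0>s^*$. A set of size $s^*$ with $H\le H(s^*)$ is optimal. A set of size $s^*-1$ with $H\le H(s^*)$ has $\Delta\le\Delta(s^*)-\alpha$, and is optimal because $\Delta$ is an integer.
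\end{proof}

\subsection{An order on the vertices}\label{s:order}

Consider the product graph $G_{d,m}=\ZZ^d\times\{0,1\}^m$ with $n=d+m\ge2$. Encode a vertex $x$ by a word $(\sigma,r)\in\{0,1\}^n\times\NN_0^d$ as follows. For $i\le d$, let $x_i=r_i+1$ if $\sigma_i=1$ and $x_i=-r_i$ if $\sigma_i=0$. For $i>d$, let $x_i=\sigma_i$. The sum of the entries of the word is $|x|_1$, which we call the \emph{rank}.

Order the vertices by increasing rank, and within a rank put lexicographically larger words first. An \emph{initial segment} always means one of a single parity class. The order restricts to the corresponding order on every section obtained by fixing some coordinates. The reflection $x_1\mapsto1-x_1$ exchanges the two classes and preserves their orders.

The first neighbour $p(y)$ of $y\ne0$ is obtained by lowering the last non-zero entry of its word. The map $p$ is non-decreasing. Indeed, let $y$ precede $y'$ in the same rank, with first difference at entry $i$. Then $y'$ is lowered after entry $i$. If $y$ is lowered at entry $i$ and this removes the difference, then $p(y)=p(y')$. Otherwise the difference remains. It follows that \emph{the neighbourhood of an initial segment is an initial segment}.

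For $d\ge1$, let $x+e$ denote the vertex obtained by raising $r_d$ by one. It is the last neighbour of $x$, and $p(x+e)=x$. So if an initial segment $S$ ends at $x$, then $N(S)$ ends at $x+e$. The vertices with $r_d=0$ induce the graph $G'=G_{d-1,m+1}$, and
\begin{equation}\label{e:DeltaS}
\Delta(S)=|N(S)\cap G'|.
\end{equation}

Now let $m=0$ and let $V$ be the even class. A \emph{block} consists of the vertices with given rank and given $\sigma$. Number the blocks of $V$ in order from $0$, including the empty ones. Block $k$ is the simplex $|r|_1=q_k$, which has $b(q_k)$ vertices. Suppose that $S$ ends in block $i$, at a vertex whose last $j$ entries have sum $t_j$ for $1\le j<d$. Counting earlier vertices by their first differing entry, we get
\begin{equation}\label{e:count}
|S|=\sum_{k<i}b(q_k)+1+\sum_{j=1}^{d-1}\binom{t_j+j-1}{j},\qquad
|N(S)|=\sum_{k<i}b(q_k+1)+1+\sum_{j=1}^{d-1}\binom{t_j+j}{j}.
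\end{equation}
All values $0\le t_1\le\dots\le t_{d-1}\le q_i$ occur.

\subsection{Optimality of initial segments}\label{s:opt}

After a rotation by $45^\circ$, each parity class of $\ZZ^2$ is a square lattice, and taking neighbours amounts to adding $\{0,1\}^2$. By a \emph{rectangle} we mean one in these coordinates. A \emph{$P$-rectangle} has sides $\lfloor P/2\rfloor$ and $\lceil P/2\rceil$, so it has $\lfloor P^2/4\rfloor$ points. For $P\ge2$ its neighbourhood is a $(P+2)$-rectangle. The planar problem was solved in~\cite{HNT}; we include the short argument that we need.

\begin{lemma}[\textbf{The plane}]\label{l:plane}
In $\ZZ^2$, the minimum of $|N(A)|$ over $|A|=a\ge1$ is $f(a)=a+\lceil2\sqrt a\,\rceil+1$, and initial segments attain it. If $a=\lfloor P^2/4\rfloor$, then the only minimisers are $P$-rectangles.
\end{lemma}

\begin{proof}
If $A$ meets $h$ rows and $h'$ columns, then adding $\{0,1\}^2$ one direction at a time gives $|N(A)|\ge a+h+h'+1$. Since $hh'\ge a$, the bound follows. If $a=\lfloor P^2/4\rfloor$, equality forces $A$ to be a product of two intervals, of lengths $\lfloor P/2\rfloor$ and $\lceil P/2\rceil$.

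The non-empty blocks have sizes $1,1,2,2,3,3,\dots$, so an initial segment of size $a$ meets $\lceil2\sqrt a\,\rceil-1$ of them. By \eqref{e:count}, its cost $\Delta$ is this number plus two.
\end{proof}

We put $f(0)=0$. The next result is a parity version of the theorem of Wang and Wang~\cite{WW}, which corresponds to $m=1$. The proof begins with the standard compression method (see~\cite{BL}).

\begin{proposition}[\textbf{Nested optimal sets}]\label{p:iso}
Initial segments are optimal in $G_{d,m}$.
\end{proposition}

\begin{proof}
For $d=0$, deleting the first letter identifies each class with $\{0,1\}^{n-1}$. It turns $N$ into the closed neighbourhood and our order into the simplicial order. The claim is then Harper's theorem~\cite{Ha}. On $\ZZ\times\{0,1\}$, every non-empty finite set has $\Delta\ge2$, while initial segments have $\Delta\le2$ by \eqref{e:DeltaS}. With Lemma~\ref{l:plane}, this covers $n=2$. For $n\ge3$ we use induction on $d$.

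To \emph{compress} $A$ in a pair of coordinates, replace each of the corresponding two-dimensional sections by the initial segment of the same size. A section of $N(A)$ is the union of the neighbourhood of a section of $A$ and the adjacent sections of $A$. After compression these sets are nested, and none of them is larger than before. So $|N(A)|$ does not increase. A compression that changes $A$ lowers the sum of the positions of its elements in the order. We may therefore assume that $A$ is compressed in all pairs of coordinates containing $d$.

Let $N'$ denote the neighbourhood in $G'$, and define the layers $A^{(j)}=\{x\in G':x+je\in A\}$. If $x'\in N'(x)$, then $x'+je$ precedes $x+(j+1)e$ in one of the compressed sections. Also, $N(A)$ contains the disjoint sets $A+e$ and $N'(A^{(0)})$. Hence, with $\delta=\Delta(A)$,
\begin{equation}\label{e:layers}
N'(A^{(j+1)})\subseteq A^{(j)},\qquad |N'(A^{(0)})|\le\delta.
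\end{equation}
If $|U\cap G'|\le\delta$, we are done by \eqref{e:DeltaS}. Otherwise let $z$ be the $(\delta+1)$-st vertex of $U\cap G'$, and let $S$ be the initial segment of those $x\in V$ for which $x+e$ precedes $z$. By \eqref{e:DeltaS}, every initial segment within $S$ has $\Delta\le\delta$. So it suffices to prove that
\begin{equation}\label{e:dom}
|A^{(j)}|\le|S^{(j)}|\qquad\text{for all }j\ge0.
\end{equation}

Let $x$ be among the first $|A^{(j)}|$ vertices of the relevant class of $G'$, and put $k=j+1$. By \eqref{e:layers} and the induction hypothesis, all vertices of $(N')^k(x)$ precede $z$. Let $y$ be the last vertex of $U\cap G'$ that precedes $x+ke$. We claim that $y\in(N')^k(x)$. If $d\ge2$, then $y$ is obtained from $x$ by raising $r_{d-1}$ by $k$. If $d=1$ and the word $\sigma$ of $x$ has at least $k$ zeros, then $y$ is obtained by changing its last $k$ zeros to ones. If it has fewer zeros, then $y$ is $11\cdots1$ or $01\cdots1$, and is again within distance $k$ of $x$. This proves the claim.

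Thus $y$ precedes $z$, so $x+ke$ precedes $z$, and $x\in S^{(j)}$. This proves \eqref{e:dom}.
\end{proof}

\section{The hypercube}\label{s:cube}

We find the critical size in Section~\ref{s:size}, classify the droplets in Section~\ref{s:rigid}, and count the gate in Section~\ref{s:gate}.

\subsection{The critical size}\label{s:size}

\begin{proposition}[\textbf{Location of the maximum}]\label{p:size}
Theorem~\ref{t:cube}{\rm(i)} holds. Under the assumption of Theorem~\ref{t:cube}{\rm(iii)}, the maximiser of $H$ is unique.
\end{proposition}

\begin{proof}
Delete the first letter, as above. Suppose that the last word of an initial segment $S$ has $m$ ones, and that the $j$-th one from the right is followed by $a_j$ letters. Thus $0\le a_1<\dots<a_m\le n-2$. There are $\binom{a_j}{j}$ later words of weight $m$ that first differ from it at this one. They account for $\binom{a_j}{j+1}$ words of weight $m+1$ outside $N(S)$. Hence
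\begin{equation}\label{e:cascade}
|S|=\sum_{j=0}^m\binom{n-1}{j}-\sum_{j=1}^m\binom{a_j}{j},\qquad
|N(S)|=\sum_{j=0}^{m+1}\binom{n-1}{j}-\sum_{j=1}^m\binom{a_j}{j+1}.
\end{equation}
Put $a_j=n-1$ for $m<j\le n-1$, and $\psi_j(a)=(1+\alpha)\binom aj-\binom a{j+1}$. The energy then splits into terms of one variable each:
\[
H(S)=n-1-\alpha+\sum_{j=1}^{n-1}\big[\psi_j(a_j)-\psi_j(n-1)\big],\qquad j-1\le a_j\le n-1.
\]
For $a\ge j$,
\[
\psi_j(a)-\psi_j(a-1)=\binom{a-1}{j-1}\frac{(2+\alpha)j-a}{j}.
\]
So the largest maximiser of the $j$-th term is $\min(c_j,n-1)$. It is the only one unless $(2+\alpha)j\in\{1,\dots,n-1\}$. These values are attained simultaneously, by $m=J$ and $a_j=c_j$. Since $|S|$ is decreasing in each $a_j$, they give the smallest maximiser of $H$.
\end{proof}

\subsection{Uniqueness of the droplets}\label{s:rigid}

By the symmetry between the classes, we may take $V$ to be the words whose weight has the parity of $J$. The initial segment $S^*$ of size $s^*$ then ends at the word $w$ of Section~\ref{s:main}. This word has weight $J\ge1$, begins with $0$, and ends with $100$. In particular, $n\ge J+3$.

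Adding a word to a non-empty initial segment creates as many new neighbours as the word has trailing zeros. This number is two for $w$ and one for its successor. Hence
\begin{equation}\label{e:incr}
\Delta(s^*)=\Delta(s^*-1)+1,\qquad \Delta(s^*+1)=\Delta(s^*).
\end{equation}

We use two known results.
\begin{itemize}
\item \emph{R\"aty}~\cite[Theorem~4]{Ra}: if a subset of a hypercube has the smallest closed neighbourhood for its size, then it has the smallest $t$-neighbourhood for its size, for every $t$. In our terms, if $A$ is optimal and $S$ is the initial segment of the same size, then $|N^t(A)|=|N^t(S)|$ for all $t$.
\item \emph{F\"uredi and Griggs}~\cite{FG}, \emph{M\"ors}~\cite{Mo}: let $\partial(a)$ be the Kruskal--Katona minimum for the size of the shadow of $a$ sets of size $k$. If $\partial(a+1)>\partial(a)$, then the family of $a$ sets attaining the minimum is unique up to relabelling.
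\end{itemize}

\begin{proposition}[\textbf{Rigidity}]\label{p:rigid}
Let $S$ be $S^*$ or $S^*\setminus\{w\}$. Every optimal set $A$ of size $|S|$ is a copy of $S$.
\end{proposition}

\begin{proof}
The all-ones word has distance $n-J$ from $S$, so $N^{n-J-2}(S)$ is not a whole class. By R\"aty's theorem, neither is $N^{n-J-2}(A)$. Translating $A$ by an even word, we may assume that the all-ones word is missed. All words of $A$ then have weight at most $J$.

By \eqref{e:incr}, no word outside $S$ has all its neighbours in $N(S)$. So $S'=U\setminus N(S)$ has $N(S')=V\setminus S$. Complementing all letters turns $S'$ into an initial segment, so $S'$ is optimal. The set $A'=U\setminus N(A)$ has the same size as $S'$, and $N(A')\subseteq V\setminus A$. Hence $A'$ is optimal and $N(A')=V\setminus A$.

Since $w$ begins with $0$, the set $S$ contains all words of $V$ within distance $J-1$ of $10\cdots0$. So $N^J(S')$ misses the odd word $10\cdots0$. By R\"aty's theorem, $N^J(A')$ misses some odd word $y$. Thus $A$ contains all words of $V$ within distance $J-1$ of $y$. If $y$ had weight at least $3$, one of these words would have weight at least $J+2$. Hence $y$ has weight $1$, and $A$ contains all words of $V$ of weight at most $J-2$.

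Consequently $A$ and $S$ differ only in weight $J$, and their neighbourhoods differ only in weight $J+1$. Represent words by their sets of zeros. The words of weight $J$ in $S$ form a Kruskal--Katona initial segment, whose shadow grows when the next word is added, by \eqref{e:incr}. The words of weight $J$ in $A$ form a family of the same size with a shadow of the same size. By~\cite{FG,Mo}, the two families differ by a permutation of the coordinates.
\end{proof}

\subsection{The size of the gate}\label{s:gate}

\begin{proposition}[\textbf{Number of critical pairs}]\label{p:pairs}
There are $2^{\,n-2-\lfloor\alpha J\rfloor}\,n!/\chi$ pairs $A\subset B$ of optimal sets of sizes $s^*-1$ and $s^*$.
\end{proposition}

\begin{proof}
We first show that the pairs form one orbit. By Proposition~\ref{p:rigid} we may take $B=S^*$ and $A=S^*\setminus\{x\}$. By \eqref{e:incr}, $x$ is the only neighbour in $S^*$ of some word $y$, which must have weight at least $2$ because $w$ begins with $0$. Deleting the last one of $y$ gives $x$. Deleting its second last one instead gives a word after $w$. So $x$ and $w$ differ at most in the position of their last one, which is $n-2$ for $w$ and some $i\le n-2$ for $x$.

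The set $S^*$ consists of the words that precede all words of weight $J$ with prefix $w_1\cdots w_{i-1}$, and the words with this prefix and a single further one, placed in $[i,n-2]$. The transposition of the positions $i$ and $n-2$ therefore preserves $S^*$. It maps $x$ to $w$, as required.

Next we compute the stabiliser of the pair $(S^*\setminus\{w\},S^*)$. The automorphisms preserving $V$ form the reflection group $D_n$, of order $2^{n-1}n!$. Its simple reflections are the transpositions $\theta_i$ of the positions $i$ and $i+1$, and the map $\theta_0$ that exchanges the prefixes $00$ and $11$. In the coordinates $\xi_i=\frac12-x_i$, the fundamental chamber is $|\xi_1|\le\xi_2\le\dots\le\xi_n$.

Of two distinct words $x$ and $\theta_ix$, the earlier one lies on the chamber's side of the mirror. So the sum of $\xi$ over an initial segment lies in the chamber, and it lies on the mirror of $\theta_i$ exactly when $\theta_i$ preserves the segment. The stabiliser of a point of the chamber is generated by the simple reflections that fix it~\cite[Section~1.12]{Hu}. Applying this to the sum of the vectors of our two segments, we see that the stabiliser of the pair is generated by the simple reflections preserving both.

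Such a reflection fixes $w$. Conversely, suppose that $\theta_iw=w$. If $i\ge1$, then $w_i=w_{i+1}$, so $w$ cannot lie between two distinct words exchanged by $\theta_i$. If $i=0$, then $w$ begins with $01$, and whenever $00y$ precedes $w$, so does $11y$. In both cases $\theta_i$ preserves both segments.

Thus the stabiliser is generated by the permutations within the runs of zeros of $w$, together with $\theta_0$ if $w$ begins with $01$. The last run has length $2$. The runs between ones have length $1$ or $2$, and $c_J-2J=\lfloor\alpha J\rfloor$ of them have length $2$. The first run has length $n-1-c_J\in\{1,2,3\}$, and contributes a factor $2$ (from $\theta_0$), $2$ or $6$, respectively. The stabiliser therefore has order $2^{1+\lfloor\alpha J\rfloor}\chi$.
\end{proof}

\section{Lattices and tori}\label{s:lattice}

In Sections~\ref{s:cores}--\ref{s:dead} we work in $\ZZ^3$ under the assumptions of Theorem~\ref{t:three}, so that $\ell\ge2$ and $L\ge2\ell$. We describe the candidates for the critical droplet, show that there are no others, and discard those that cannot grow. Section~\ref{s:proofs} proves the main theorems.

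\subsection{Cores and faces}\label{s:cores}

Write $\tri_a=a(a+1)/2$. Put $\mu(0)=0$ and $\mu(y)=a+1$ for $\tri_{a-1}<y\le\tri_a$. Let
\[
\varphi(y)=\mu(y)-\alpha y,\qquad y^*=\tri_\ell+1.
\]
We have $\varphi(\tri_a)=(a+1)(1-\alpha a/2)$ and $\varphi(\tri_a+1)-\varphi(\tri_{a-1}+1)=1-\alpha a$ for $a\ge1$. It follows that $y^*$ is the only maximiser of $\varphi$, and that
\begin{equation}\label{e:phi}
\varphi(y)>0\quad(1\le y\le\tri_L),\qquad \varphi(y)>\varphi(\tri_L)\quad(y^*\le y<\tri_L).
\end{equation}

\paragraph*{The critical size}
An \emph{octahedron of radius $R$} is a set $\{x\in V:|x-c|_1\le R\}$, where the points at distance $R$ from $c\in\ZZ^3$ belong to $V$. The order of Section~\ref{s:order} passes from an octahedron of radius $R$ to one of radius $R+1$ by adding four triangular blocks, of sides $R$, $R+1$, $R+1$, $R+2$. The last block is a whole face of the new octahedron. By \eqref{e:count}, the first $y$ points of a block raise the energy by $\varphi(y)$.

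A complete block of side $a$ raises the energy if $a\le L$ and lowers it otherwise. So among unions of complete blocks, the energy is largest either one block before or one block after the octahedron of radius $L$. Call these sets $C^-$ and $C^+$. Then
\[
H(C^+)-H(C^-)=\varphi(\tri_{L+1})+\varphi(\tri_L)=2L+3-\alpha(L+1)^2.
\]
A \emph{core} is a copy of whichever of the two has the larger energy. In either case, the last block of the core has side $L$ and the next block has side $L+1$. Hence $H$ has a unique maximiser, and for a core $C$,
\begin{equation}\label{e:crit3}
s^*=|C|+y^*,\qquad H(s^*)=H(C)+\varphi(y^*),\qquad \Delta(s^*)=\Delta(s^*-1)+1.
\end{equation}

\paragraph*{Polytopes}
Given integers $\rho_\eps$ of the parity of $V$, indexed by $\eps\in\{\pm1\}^3$, consider the \emph{polytope}
\[
X=\{x\in V:\eps\cdot x\le\rho_\eps\text{ for all }\eps\}.
\]
Let $F_\eps$ be the set of points added to $X$ when $\rho_\eps$ alone is raised by $2$. A \emph{triangle of side $a$} in a plane $\eps\cdot x=\text{const}$ is a set of $\tri_a$ points cut out by three inequalities $\eps_ix_i\ge k_i$. For a subset $Y$ of such a plane, put $Y^\uparrow=\{x+\eps_ie_i:x\in Y,\ 1\le i\le3\}$, where $e_1,e_2,e_3$ are the unit vectors.

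\begin{lemma}[\textbf{Growth on a polytope}]\label{l:poly}
For finite non-empty $Y\subseteq V\setminus X$,
\[
H(X\cup Y)\ge H(X)+\varphi(|Y|).
\]
Equality implies that $Y\subseteq F_\eps$ for some $\eps$, and that $|Y^\uparrow|=|Y|+\mu(|Y|)$. If in addition $|Y|=\tri_a$, then $Y$ is a triangle.
\end{lemma}

\begin{proof}
First let $Y$ lie in one plane $\eps\cdot x=\text{const}$, and write $|Y^\uparrow|-|Y|=a+1$. We show that $|Y|\le\tri_a$, which is a case of Macaulay's theorem~\cite{Ma}. Split $Y$ and $Y^\uparrow$ into rows by the value of $\eps_3x_3$. Each row of $Y^\uparrow$ contains a translate of the previous row of $Y$. It is also strictly larger than the same row of $Y$, if that row is non-empty.

Suppose that the $k$-th non-empty row of $Y$ has $y_k$ points. The rows up to this one contribute at least $k$ to $|Y^\uparrow|-|Y|$. By telescoping, the later rows contribute at least $y_k$. So $y_k\le a+1-k$, and $|Y|\le\tri_a$. If $|Y|=\tri_a$, then the non-empty rows are consecutive, have sizes $a,\dots,1$, and each contributes exactly one. Each row is then an interval and determines the previous one, so $Y$ is a triangle.

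In general, define the \emph{excess} of $z\in\ZZ^3$ as $\max_\eps(\eps\cdot z-\rho_\eps)$, and its \emph{type} as the first maximising $\eps$ in a fixed ordering. Partition $Y$ by type and excess. If $x\in Y$ has type $\eps$, then $x+\eps_ie_i$ has the same type, and its excess is larger by one, hence at least $3$. Points of $N(X)$ have excess at most $1$. So the sets $Z^\uparrow$, for the classes $Z$ of the partition, are disjoint from each other and from $N(X)$. This gives
\[
\Delta(X\cup Y)\ge\Delta(X)+\sum_Z\mu(|Z|)\ge\Delta(X)+\mu(|Y|).
\]
The last inequality is strict if there are several classes, because $\tri_a+\tri_{a'}\le\tri_{a+a'}$. In the case of equality there is thus one class, of type $\eps$ say, and $x-\eps_ie_i\in N(X)$ for all $x\in Y$ and all $i$. This gives $\eps\cdot x\le\rho_\eps+2$, and $\eps'\cdot x\le\rho_{\eps'}$ for $\eps'\ne\eps$. So $Y\subseteq F_\eps$.
\end{proof}

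\paragraph*{Large and small faces}
In coordinates centred at its octahedron, $C^\pm$ is the polytope with one $\rho_\eps$ equal to $L\pm2$ and the others equal to $L$. Let $\eps^i$ be $\eps$ with its $i$-th sign reversed. Points of $F_\eps$ satisfy
\begin{equation}\label{e:face}
\eps_ix_i\ge\tfrac12(\rho_\eps+2-\rho_{\eps^i}),\qquad i=1,2,3.
\end{equation}
So $F_\eps$ lies in a triangle of side $\frac12(\sum_i\rho_{\eps^i}-\rho_\eps)$. Call $F_\eps$ a \emph{large face} if this side is $L+1$. Otherwise the side is at most $L$, and we call $F_\eps$ a \emph{small face}.

The large faces of $C^+$ are the three adjacent to the added face, and they are equivalent under symmetry. The only large face of $C^-$ is the removed face. Thus a core has $\nu$ large faces. By Lemma~\ref{l:poly}, the block following the core in our order lies in some $F_\eps$, and since it has side $L+1$, it is a large face. Hence every large face $F$ of a core $C$ is a full triangle, $C\cup F$ is a copy of an initial segment, and
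\begin{equation}\label{e:large}
N(C\cup Y)=N(C)\sqcup Y^\uparrow\qquad\text{for }Y\subseteq F.
\end{equation}

Let $\cA$ consist of the sets $C\cup Y$, where $C$ is a core and $Y$ is a triangle of side $\ell$ in a large face $F$. Let $\cB$ consist of the sets $C\cup Y\cup\{x\}$, where moreover $x\in Y'\setminus Y$ for a triangle $Y'$ of side $\ell+1$ with $Y\subset Y'\subseteq F$. By \eqref{e:large}, all these sets are optimal.

\subsection{Optimal sets just below the critical size}\label{s:class}

Write $A_j\subset\ZZ^2$ for the section of $A$ at height $j$ in a given coordinate direction. When applied to a section, $N$ denotes the planar neighbourhood.

In every direction, a core has two consecutive \emph{central} sections. They are a $P_0$-rectangle and a $(P_0+1)$-rectangle, where $P_0=2L$ for $C^-$ and $P_0=2L+1$ for $C^+$. Each lies in the neighbourhood of the other, and this property determines the pair up to symmetry. On moving away from the central pair, both sides of the rectangle shrink by one at each step. By \eqref{e:face}, each $F_\eps$ lies on one side of the plane separating the two central sections.

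\begin{proposition}[\textbf{Classification}]\label{p:class}
Every optimal set of size $s^*-1$ is the union of a core and a triangle of side $\ell$ in one of its faces $F_\eps$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:poly} and \eqref{e:crit3}, it suffices to show that such a set $A$ contains a core. By \eqref{e:crit3}, every point of $V\setminus A$ has at least two neighbours outside $N(A)$. Hence, if a planar point has its four neighbours in $A_j$, then it belongs to $A_{j-1}$ and $A_{j+1}$. So it even suffices that $A$ contains the two central sections of a core.

Suppose that there is a counterexample, and choose one, $A$, for which the sum of the positions of its elements in the order is minimal.

\smallskip\noindent
\textsl{Case 1: some two-dimensional compression changes $A$.}
The compressed set is optimal. By minimality it is $C\cup Y$, with $C$ a core and $Y$ a triangle of side $\ell$ in a face. Label the heights so that the central sections are $C_0$ and $C_1$, and so that $Y$ lies at positive heights. The sizes $a_j=|A_j|$ are those of the sections of $C\cup Y$. Since compression has not lowered $|N(A)|$,
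\begin{equation}\label{e:eq}
|N(A_j)\cup A_{j-1}\cup A_{j+1}|=\max\{f(a_j),a_{j-1},a_{j+1}\}\qquad\text{for all }j.
\end{equation}

We have $a_0=|C_0|$ and $|C_1|\le a_1\le|C_1|+\ell$, while $f(a_0)\ge|C_1|+L$. The maximum in \eqref{e:eq} is therefore $f(a_j)$ for $j=0,1$. With Lemma~\ref{l:plane}, this shows that $A_0$ is a rectangle congruent to $C_0$, and that
\begin{equation}\label{e:nest}
A_1\subseteq N(A_0),\qquad A_0\subseteq N(A_1),\qquad |N(A_1)|=f(a_1)\le|N(C_1)|+\ell+1.
\end{equation}

We claim that $A_1$ contains a rectangle $R$ congruent to $C_1$. If $Y$ misses height $1$, this follows from Lemma~\ref{l:plane}. Otherwise $a_j=|C_j|+\max(\ell+1-j,0)$ for $j\ge1$, and $C_{\ell+2}\ne\varnothing$ because $L\ge\ell+2$. Then $a_{j-1}\ge f(a_j)\ge a_{j+1}$ for $2\le j\le\ell+2$, and $a_{\ell+1}=f(a_{\ell+2})$. By \eqref{e:eq}, we get $N(A_j)\subseteq A_{j-1}$ for these $j$, and $A_{\ell+2}$ is optimal, hence a rectangle. So $R=N^{\ell+1}(A_{\ell+2})$ will do.

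By \eqref{e:nest}, at most $\ell+1<L$ points of $A_0$ lie outside the rectangle $N(R)$. Both sides of $A_0$ have length at least $L$, so $A_0\subseteq N(R)$. Also $R\subseteq N(A_0)$. Thus $A_0$ and $R$ are the central sections of a core, which is a contradiction.

\smallskip\noindent
\textsl{Case 2: all two-dimensional sections of $A$ are initial segments.}
Now \eqref{e:layers} and \eqref{e:dom} apply to $A$. The segment $S$ in \eqref{e:dom} has $\Delta(S)<\Delta(s^*)$. By \eqref{e:DeltaS}, $\Delta$ is non-decreasing along initial segments, so $|S|\le s^*-1$. Hence \eqref{e:dom} is an equality for every $j$.

Layer $j$ consists of the sections at $x_3=j+1$ and $x_3=-j$. The core within $S$ has its central sections in layer $0$, and the rest of $S$ lies in the layers $j<\ell$. With $P=P_0-2\ell-2\ge2$, the sizes $a\ge a'$ of the two sections of $A$ in layer $\ell+1$ therefore satisfy
\[
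a+a'=\lfloor(P+1)^2/4\rfloor+\lfloor P^2/4\rfloor,\qquad
f(a)+\max\{f(a'),a\}\le|A^{(\ell)}|=a+a'+2P+3,
\]
where the inequality comes from \eqref{e:layers}.

If $a<\lfloor(P+1)^2/4\rfloor$, then $f(a)-a\ge f(a')-a'\ge P+2$, which is impossible. If $a>\lfloor(P+1)^2/4\rfloor$, then $f(a)-a\ge P+3$. This forces both $a'\le\lfloor(P-1)^2/4\rfloor$ and $a-a'\le P$, which is again impossible. So the two sections are a $(P+1)$-rectangle and a $P$-rectangle. By \eqref{e:layers}, their $(\ell+1)$-fold neighbourhoods lie in the two sections of layer $0$. These are a $(P_0+1)$-rectangle and a $P_0$-rectangle. Being initial segments, each lies in the neighbourhood of the other. So $A$ contains the central sections of a core, which is a contradiction.
\end{proof}

\subsection{Small faces are dead ends}\label{s:dead}

A droplet on a small face can fill that face, and can then exchange mass with the core. The next proposition shows that this never leads to further growth.

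\begin{proposition}[\textbf{Dead ends}]\label{p:dead}
Let $F$ be a small face of a core $C$, and let $Y\subseteq F$ with $|Y|=y^*$. Consider a progression starting at $C\cup Y$, all of whose sets have size at least $s^*$ and energy at most $H(s^*)$. Then all its sets have positive energy.
\end{proposition}

\begin{proof}
The set $X=C\cup F$ is a polytope. For a set $A$, put
\[
y_1=\tri_L-|C\setminus A|,\qquad y_2=|A\cap F|,\qquad y_3=|A\setminus X|.
\]
Then $y_1,y_2\le\tri_L$ and $|A|=|C|-\tri_L+y_1+y_2+y_3$. Two applications of \eqref{e:sub} give
\[
H(A)\ge H(A\cap C)+\big[H(C\cup(A\cap F))-H(C)\big]+\big[H(X\cup A)-H(X)\big].
\]
The last block of the core has side $L$. So for $y_1\ge1$, Proposition~\ref{p:iso} gives $H(A\cap C)\ge H(C)-\varphi(\tri_L)+\varphi(y_1)$. Lemma~\ref{l:poly} bounds the two brackets, and we obtain
\begin{equation}\label{e:three}
H(A)-H(C)\ge\varphi(y_1)+\varphi(y_2)+\varphi(y_3)-\varphi(\tri_L).
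\end{equation}
Along the progression, the left-hand side is at most $\varphi(y^*)$.

The progression starts in the region $y_1\ge y^*$, $y_2\ge y^*$, $y_3<y^*$, and we show that it stays there. It cannot leave by reaching $y_3=y^*$, since by \eqref{e:phi} the right-hand side of \eqref{e:three} would be at least $\varphi(y^*)+\varphi(\tri_L)>\varphi(y^*)$. The only other exit is to remove a point from a set in which $y_1$ or $y_2$ equals $y^*$. For such a set, \eqref{e:phi} and \eqref{e:three} force the other of the two to equal $\tri_L$, and force $y_3=0$. The set then has size $s^*$, so no point may be removed.

Inside the region, \eqref{e:three} gives $H(A)>H(C)$, and $H(C)>0$ by Lemma~\ref{l:trans}.
\end{proof}

\subsection{Proof of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:cube}]
Part~(i) is Proposition~\ref{p:size}. Part~(ii) is \eqref{e:incr} and Proposition~\ref{p:rigid}. For~(iii), apply Theorem~\ref{t:hnt} to the families of all optimal sets of sizes $s^*-1$ and $s^*$. Its first hypothesis holds by Proposition~\ref{p:iso} and Lemma~\ref{l:trans}, and the maximiser is unique by Proposition~\ref{p:size}. Conditions (a) and~(b) hold because all these sets are copies of initial segments. Condition~(c) is Lemma~\ref{l:last}. Each pair $A\subset B$ contributes $2$ to $K$, so Proposition~\ref{p:pairs} gives the stated value.
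\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tori}]
We first work in $\ZZ^d$. By Proposition~\ref{p:iso} and \eqref{e:count}, $\Gamma$ is the maximum of the expression in \eqref{e:Gamma} over all $i$ and all $0\le t_1\le\dots\le t_{d-1}\le q_i$. Raising $t_j$ from $t$ to $t+1$ changes the $j$-th term of the second sum by
\[
\binom{t+j-1}{j-1}\left(\frac{j-1}{t+1}-\alpha\right),
\]
so this term is maximal at $t_j=\lfloor(j-1)/\alpha\rfloor$. The terms of the first sum are non-negative for $q_k<0$. Otherwise they equal $b(q_k)\big(\frac{d-1}{q_k+1}-\alpha\big)$. At the last maximiser $i$ of the first sum we therefore have $q_i>(d-1)/\alpha-1\ge(d-2)/\alpha$. So the separate maxima are attained simultaneously, and \eqref{e:Gamma} holds in $\ZZ^d$.

A set of fewer than $M/2$ vertices of the torus misses two consecutive hyperplanes in each direction. Cutting between them lifts the set and its neighbourhood to $\ZZ^d$. Conversely, initial segments of bounded size embed in a large torus. So for large $M$, the function $H$ on the torus agrees with that on $\ZZ^d$ up to its first non-positive value at a positive size. By Lemma~\ref{l:trans}, the two graphs have the same $s^*$, $\tilde s$ and $\Gamma$. The first part of Theorem~\ref{t:hnt} completes the proof.
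\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Proposition~\ref{p:class} concerns sets of bounded size. In the proof of Proposition~\ref{p:dead}, the bound \eqref{e:three} is only used when $A\cup X$ has bounded size. By the lifting just described, both propositions hold on a large torus. We verify the conditions of Theorem~\ref{t:hnt} for the families $\cA$ and $\cB$ of Section~\ref{s:cores}, where we also showed that the maximiser is unique.

Within a large face, any triangle can be built from a single point, and then enlarged to the whole face, by adding one side at a time. Fill each new side as a growing interval, starting from any of its points. By \eqref{e:large}, all the resulting sets are optimal. Since $C$ and $C\cup F$ are copies of initial segments, this proves (a) and~(b).

For~(c), let $A$ be the last set of size $s^*-1$ in a crossing, and let $A\cup\{x\}$ be its successor. By Lemma~\ref{l:last} and Proposition~\ref{p:class}, $A=C\cup Y$ for a core $C$ and a triangle $Y$ in a face $F$. By Lemma~\ref{l:poly}, $x$ lies in $F$ and $\{x\}^\uparrow$ meets $Y^\uparrow$. This means that $x$ violates just one of the three inequalities defining $Y$, and violates it by one. By Proposition~\ref{p:dead}, $F$ is large. Hence $A\in\cA$ and $A\cup\{x\}\in\cB$.

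It remains to count. Each of the eight bounding planes of a core contains at least $\tri_L$ of its points. So a core has at least $\tri_L>y^*$ points outside any other core. Likewise, a triangle of side $\ell$ has at least $\ell\ge2$ points outside any other such triangle in its face. Each $B\in\cB$ therefore determines $C$, $Y$, $x$ and $Y'$, and contains exactly one member of $\cA$. Hence $K=2|\cB|$.

There are $M^3/2$ choices for the centre of the octahedron, $8$ for the added or removed face, and $\nu$ for the large face. There are then $\binom{L-\ell+2}{2}$ choices for $Y'$, $3$ for $Y$, and $\ell+1$ for $x$. Multiplying these numbers gives the stated value of $K$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} L.~Alonso and R.~Cerf. The three dimensional polyominoes of minimal area. \emph{Electron. J. Combin.} 3 (1996), R27.

\bibitem{BJZ} S.~Baldassarri, V.~Jacquier and A.~Zocca. Critical configurations of the hard-core model on square grid graphs. arXiv:2308.05041.

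\bibitem{BC} G.~Ben Arous and R.~Cerf. Metastability of the three dimensional Ising model on a torus at very low temperatures. \emph{Electron. J. Probab.} 1 (1996), no.~10.

\bibitem{BL} B.~Bollob\'as and I.~Leader. Compressions and isoperimetric inequalities. \emph{J. Combin. Theory Ser. A} 56 (1991), 47--62.

\bibitem{BH} A.~Bovier and F.~den Hollander. \emph{Metastability: A Potential-Theoretic Approach}. Springer, 2015.

\bibitem{BM} A.~Bovier and F.~Manzo. Metastability in Glauber dynamics in the low-temperature limit: beyond exponential asymptotics. \emph{J. Stat. Phys.} 107 (2002), 757--779.

\bibitem{FG} Z.~F\"uredi and J.~R. Griggs. Families of finite sets with minimum shadows. \emph{Combinatorica} 6 (1986), 355--363.

\bibitem{Ha} L.~H. Harper. Optimal numberings and isoperimetric problems on graphs. \emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{HNT} F.~den Hollander, F.~R. Nardi and S.~Taati. Metastability of hard-core dynamics on bipartite graphs. \emph{Electron. J. Probab.} 23 (2018). Numbering as in arXiv:1710.10232.

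\bibitem{Hu} J.~E. Humphreys. \emph{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.

\bibitem{Jo} O.~Jovanovski. Metastability for the Ising model on the hypercube. \emph{J. Stat. Phys.} 167 (2017), 135--159.

\bibitem{Ma} F.~S. Macaulay. Some properties of enumeration in the theory of modular systems. \emph{Proc. London Math. Soc.} 26 (1927), 531--555.

\bibitem{Mo} M.~M\"ors. A generalization of a theorem of Kruskal. \emph{Graphs Combin.} 1 (1985), 167--183.

\bibitem{NZB} F.~R. Nardi, A.~Zocca and S.~C. Borst. Hitting time asymptotics for hard-core interactions on grids. \emph{J. Stat. Phys.} 162 (2016), 522--576.

\bibitem{Ne} E.~J. Neves. A discrete variational problem related to Ising droplets at low temperatures. \emph{J. Stat. Phys.} 80 (1995), 103--123.

\bibitem{NS} E.~J. Neves and R.~H. Schonmann. Critical droplets and metastability for a Glauber dynamics at very low temperatures. \emph{Comm. Math. Phys.} 137 (1991), 209--230.

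\bibitem{Ra} E.~R\"aty. Uniqueness in Harper's vertex-isoperimetric theorem. \emph{Discrete Math.} 343 (2020). Numbering as in arXiv:1806.11061.

\bibitem{WW} D.-L. Wang and P.~Wang. Discrete isoperimetric problems. \emph{SIAM J. Appl. Math.} 32 (1977), 860--870.

\end{thebibliography}

\end{document}
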